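\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm,a4paper]{geometry}
\numberwithin{equation}{section}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theo]{Remark}

\title{The exact rate of convergence to the free tangent law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ejsmont and Lehner showed that normalized sums of commutators and
anticommutators of free copies of a bounded random variable $X$ converge to the
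law with $R$-transform
$$
\frac{\tan(bz)}{b-a\tan(bz)}.
$$
We determine all distributions of $X$, bounded or not, for which this limit
theorem holds, and we find its rate. For $b\neq0$ and every centered $X$ of
variance one, the Kolmogorov distance to the limit is of exact order
$\tau(X^2\min(1,X^2/n))$. We also give a bound which is uniform in $(a,b)$ and
is attained, up to a constant factor, for all values of $a$, $b$ and $n$. An
upper bound of the same kind holds for general quadratic forms in variables
which need not be identically distributed.
\end{abstract}
\maketitle

\section{Introduction}
The speed of convergence in the free central limit theorem is by now well
understood. Kargin \cite{Kargin} and Chistyakov and G\"otze \cite{CG} obtained
the rate $n^{-1/2}$ in the Kolmogorov distance $\Delta$. After work of Neufeld
\cite{Neufeld}, Maejima and Sakuma \cite{MS} recently proved the classical form
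of the Berry--Esseen inequality for summands with different distributions. Much
less is known about quadratic forms, for which the classical theory suggests
the faster rate $1/n$, see Bentkus and G\"otze \cite{BG}.

A basic limit theorem for free quadratic forms is due to Ejsmont and Lehner
\cite[Theorem~4.1]{EL}. Let $X_1,X_2,\dots$ be free copies of a bounded
centered random variable $X$ of variance one and let $a^2+b^2=1$. They proved
that the moments of
\begin{equation}\label{eq:Qn}
Q_n=\frac1n\sum_{1\le k<l\le n}\bigl(a(X_kX_l+X_lX_k)+ib(X_kX_l-X_lX_k)\bigr)
\end{equation}
converge to those of the \emph{generalized free tangent law} $\mu_{a,b}$, whose
$R$-transform is
$$
r(z)=\frac{\tan(bz)}{b-a\tan(bz)} .
$$
For $b=0$ this is to be read as $z/(1-az)$. A Boolean analogue appears in
\cite{EH}. The proof in \cite{EL}, like the invariance principle of Deya and
Nourdin \cite{DN}, controls one moment at a time. For polynomials in sums of
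free variables, Mai and Speicher \cite{MaiSp} and Banna and Mai \cite{BM}
estimate Cauchy transforms, and \cite{BM} deduces rates in the L\'evy and
Kolmogorov distances. To our knowledge, neither the order of
$\Delta(Q_n,\mu_{a,b})$ nor the class of $X$ for which it tends to zero has
been determined.

In the present paper we settle both questions. The laws of $Q_n$ converge to
$\mu_{a,b}$ if and only if $X$ has variance one and $a\tau(X)=0$
(Theorem~\ref{thm:iff}). For centered $X$ of variance one put
$L_n=\tau(X^2\min(1,X^2/n))$. Our main result, Theorem~\ref{thm:main}, is the
inequality
$$
cL_n\le\Delta(Q_n,\mu_{a,b})\le
C\left(\frac{L_n}{(b^2+L_n)^{2/3}}+\frac{L_n}{b^2+L_n^{1/4}}\right)
$$
with absolute constants. Thus for $b\ne0$ the distance has order $L_n$ whatever
the distribution of $X$, in the spirit of Hall's two-sided bounds in the
classical central limit theorem \cite{Hall}. In particular the rate is $1/n$
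exactly when the fourth moment is finite. The two terms on the right come from
the two edges of the support, and a generic bounded $X$ attains their sum for
all $a$, $b$ and $n$ (Proposition~\ref{prop:sharp}). For sums of
anticommutators the rate then drops to $n^{-1/3}$. We also prove a
Berry--Esseen inequality for general quadratic forms with vanishing diagonal
(Theorem~\ref{thm:general}).

For the upper bounds we truncate, compare $R$-transforms on a large domain and
apply a smoothing inequality. For linear sums this is the scheme of \cite{MS},
and its middle step goes back to Bercovici and Voiculescu \cite{BV95}. The
summands of a quadratic form are not free, so we replace the additivity of the
$R$-transform by an exact system of equations. For $Q_n$ this system has only
two unknowns. The lower bound rests on a duality argument in $L^2$.

\section{Preliminaries}

\subsection{Basic Notation and Terminology}
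Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. Random variables are selfadjoint operators affiliated with
$\mathcal A$, see \cite{BV93}, and $\|\cdot\|_p$ is the norm of
$L^p(\mathcal A,\tau)$. We write $F_\mu$ for the distribution function of $\mu$
and $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ for its Cauchy transform. If $\mu$ has
compact support, then $G_\mu^{-1}(g)=1/g+R_\mu(g)$ near $g=0$, where
$R_\mu(g)=\sum_{j\ge1}K_j(\mu)g^{j-1}$ and the $K_j$ are the free cumulants
\cite{NS}. In these notations a random variable may stand for its law.

The relation $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means
$x\lesssim y\lesssim x$. Constants are absolute unless stated otherwise.

\subsection{Kolmogorov distance and truncation}
Let $\Delta(\mu,\nu)=\sup_x|F_\mu(x)-F_\nu(x)|$. If $f$ is continuous and has
total variation $V$, then $|\int f\,d(\mu-\nu)|\le V\Delta(\mu,\nu)$.

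Let $Q=\sum a_{kl}X_kX_l$ be a selfadjoint quadratic form, and let $\tilde Q$
be the same form in the variables $\tilde X_k=X_k\one_{\{|X_k|\le c_k\}}$. Then
\begin{equation}\label{eq:rank}
\Delta(Q,\tilde Q)\le\sum_k\tau(\one_{\{|X_k|>c_k\}}).
\end{equation}
Indeed, $p=\bigwedge_k\one_{\{|X_k|\le c_k\}}$ satisfies $pQp=p\tilde Qp$.
Hence $p\wedge\one_{\{Q\le x\}}\wedge\one_{\{\tilde Q>x\}}=0$, which gives
$F_Q(x)-F_{\tilde Q}(x)\le\tau(1-p)$, and the roles of $Q$ and $\tilde Q$ can
be exchanged. This argument is from \cite{BV93}.

\subsection{Two cumulant series}
Define polynomials $h_j(s,t)$ by $\sum_{j\ge0}h_jz^j=(1-tz-sz^2)^{-1}$. Thus
$h_0=1$, $h_1=t$ and $h_j=th_{j-1}+sh_{j-2}$. For bounded $X$ put
$$
\Phi_X(s,t)=\sum_{j\ge2}K_j(X)h_{j-2}(s,t),\qquad
\Psi_X(s,t)=K_1(X)+s\sum_{j\ge3}K_j(X)h_{j-3}(s,t).
$$
If a matrix $N$ satisfies $N^2=tN+s$, then $N^j=h_{j-1}N+sh_{j-2}$ for
$j\ge2$, so that
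\begin{equation}\label{eq:CH}
R_X(N)=\Phi_X(s,t)N+\Psi_X(s,t).
\end{equation}
There are at most $4^j$ noncrossing partitions of $j$ points, and their
M\"obius function is bounded by $4^j$ \cite[Lecture~13]{NS}. M\"obius inversion
and H\"older's inequality therefore give
\begin{equation}\label{eq:cumbound}
|K_j(X)|\le16^j\tau(|X|^j).
\end{equation}

\begin{lemm}\label{lem:trunc}
Let $X$ be centered of variance one, let $d>0$ and $\xi\ge1$, and put
$$
\ell=\tau(X^2\min(1,dX^2)),\qquad \rho=1/(64\xi),\qquad
\tilde X=X\one_{\{\sqrt d|X|\le\rho\}}.
$$
Then $\tau(\one_{\{\sqrt d|X|>\rho\}})\lesssim d\ell\xi^4$. For $|s|\le d\xi^2$
and $|t|\le\sqrt d\,\xi$ both series converge uniformly, and
$$
|\Phi_{\tilde X}|\le512,\qquad
|\Phi_{\tilde X}-1|\lesssim\ell\xi^2+\sqrt{\ell/d}\,|t|,\qquad
|\Psi_{\tilde X}|\lesssim\sqrt d\,\ell\xi^3+\sqrt{\ell/d}\,|s|.
$$
\end{lemm}
\begin{proof}
We have $\tau(X^2-\tilde X^2)\le\ell/\rho^2$. This gives the first claim, as
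well as $|K_1(\tilde X)|\le\sqrt d\,\ell/\rho^3$ and
$|K_2(\tilde X)-1|\le2\ell/\rho^2$. Since $\tau(\tilde X^4)\le\ell/d$, we get
from \eqref{eq:cumbound} that
$$
|K_3(\tilde X)|\lesssim\sqrt{\ell/d},\qquad
|K_j(\tilde X)|\le16^j(\rho/\sqrt d)^{j-4}\,\ell/d\quad(j\ge4).
$$
By induction $|h_j|\le(2\sqrt d\,\xi)^j$, so the last two estimates follow by
summing geometric series of ratio $32\rho\xi=1/2$. In the same way
$|K_j(\tilde X)|\le16^j(\rho/\sqrt d)^{j-2}$ for $j\ge2$ gives
$|\Phi_{\tilde X}|\le512$.
\end{proof}

\subsection{Free infinite divisibility}\label{ssec:fid}
Let $(\lambda_j)$ be real numbers with $\sum\lambda_j^2=1$. The centered freely
infinitely divisible law $\mu$ with L\'evy measure
$\sum_{\lambda_j\neq0}\delta_{\lambda_j}$ and no semicircular part has
$R$-transform
\begin{equation}\label{eq:Rmu}
R_\mu(g)=\sum_j\frac{\lambda_j^2g}{1-\lambda_jg}.
\end{equation}
Its variance is one and its cumulants are bounded by one, so it is supported in
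$[-4,4]$. For $g$ in the lower half plane $\C^-$ and $z=1/g+R_\mu(g)$ we have
\begin{equation}\label{eq:Imz}
\Im z\,|\Im g|=\frac{(\Im g)^2}{|g|^2}\bigl(1-\Sigma(g)\bigr),\qquad
\Sigma(g)=\sum_j\left|\frac{\lambda_jg}{1-\lambda_jg}\right|^2 .
\end{equation}
By analytic continuation, $z=1/g+R_\mu(g)$ holds for every $z\in\C^+$ and
$g=G_\mu(z)$. If two points $g\neq g'$ give the same $z$, then
$\sum_j\lambda_j^2gg'/((1-\lambda_jg)(1-\lambda_jg'))=1$, which forces
$\Sigma(g)\Sigma(g')\ge1$. Hence $G_\mu$ maps $\C^+$ bijectively onto
$\{g\in\C^-:\Sigma(g)<1\}$.

Let $g$ belong to this set and put $\theta_j=(1-\lambda_j^2)^{1/2}$. Separating
the $j$th term of $\Sigma$ we find
\begin{equation}\label{eq:key}
\frac{1-2\lambda_j\Re g}{|1-\lambda_jg|^2}\ge
1-\Sigma(g)+\frac{\theta_j^2|g|^2}{(1+\theta_j|g|)^2}.
\end{equation}
In particular $\lambda_j\Re g<1/2$. We will often use that, for any complex
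$g$,
\begin{equation}\label{eq:half}
\lambda_j\Re g\le1/2\quad\Longrightarrow\quad
|1-\lambda_jg|\ge\max(1/2,|\lambda_jg|).
\end{equation}
If $|\lambda_j|\le\lambda<1$ for all $j$, then
$\Sigma(g)\ge|g|^2/(1+\lambda|g|)^2$. In this case $|G_\mu|<1/(1-\lambda)$ and
$\mu$ has no atoms.

\subsection{The tangent laws and their matrices}\label{ssec:tangent}
Reversing the order of the variables in \eqref{eq:Qn} changes the sign of $b$,
and passing to $-Q_n$ changes the signs of both $a$ and $b$. In all proofs we
may therefore assume $w=a+ib=e^{i\alpha}$ with $0\le\alpha\le\pi/2$.

For $b>0$ we have $r(g)=b\cot(\alpha-bg)-a$. By the partial fraction expansion
of the cotangent, $\mu_{a,b}$ is the law \eqref{eq:Rmu} with
$\lambda_j=b/(\alpha+j\pi)$, $j\in\mathbb Z$, as observed in \cite{EL}. For
$b=0$ we take $\lambda_0=1$ and all other $\lambda_j=0$, which gives the
centered Marchenko--Pastur law. In both cases there are no atoms, and with
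$\theta=\theta_0$ we have
\begin{equation}\label{eq:lambda0}
2/\pi\le\lambda_0\le1,\qquad\theta^2\asymp b^2,\qquad 1-a/\lambda_0\asymp b^2 .
\end{equation}

The matrix $A_n$ of the form $Q_n$ has entries $w/n$ above, $0$ on and
$\bar w/n$ below the diagonal. Put $r_n(u)=\Tr A_n(1-uA_n)^{-1}$. We claim that
for $|u|<n$, as meromorphic functions,
\begin{equation}\label{eq:rn}
r_n(u)=\frac{r(u^*)-u/n}{N(u)},\qquad
N(u)=1+\frac{2au}n+\frac{u^2}{n^2},\qquad u^*=\int_0^u\frac{dv}{N(v)} .
\end{equation}
For $b>0$ the characteristic polynomial computed in \cite[Lemma~2.3]{EL} gives
$$
\det(1-uA_n)=\frac{w(1+u\bar w/n)^n-\bar w(1+uw/n)^n}{2ib}
=\frac{N(u)^{n/2}\sin(\alpha-bu^*)}b .
$$
Here we used $1+uw/n=N^{1/2}e^{ibu^*/n}$ and
$1+u\bar w/n=N^{1/2}e^{-ibu^*/n}$. Logarithmic differentiation yields
\eqref{eq:rn}, and the case $b=0$ follows by continuity.

\subsection{Two elementary lemmas}
For an open polydisc $P$ let $\frac12P$ be the concentric polydisc with half
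the radii.

\begin{lemm}\label{lem:fix}
Let $U\subset\C$ be a domain and let $T:U\times P\to\frac12P$ be holomorphic.
Then $T(g,\cdot)$ has a unique fixed point, and it depends holomorphically on
$g$.
\end{lemm}
\begin{proof}
By the Earle--Hamilton theorem \cite{EaHa} the iterates of $T(g,\cdot)$
converge to its unique fixed point. The limit is holomorphic in $g$ by Vitali's
theorem.
\end{proof}

The next lemma is a variant of Bai's smoothing inequality \cite{Bai}. It is
phrased in terms of $R$-transforms, and the distance from the real axis adapts
to the local mass of $\mu$.

\begin{lemm}\label{lem:smooth}
Let $\mu,\nu$ be compactly supported probability measures, $\mu$ without atoms.
Let $\eps>0$ and $\Omega_\eps=\{z\in\C^+:\Im z\,|\Im G_\mu(z)|>2\eps\}$.
Suppose that $E=R_\nu-R_\mu$ continues analytically to a convex open set $U$
containing $0$ and $G_\mu(\Omega_\eps)$, and that
$$
|E(g)\Im g|\le\eps,\qquad\Bigl|\int_0^gE(u)\,du\Bigr|\le\eps\qquad(g\in U).
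$$
Then $\Delta(\mu,\nu)\le4000\eps$. Moreover, for $z\in\Omega_\eps$ and
$g=G_\mu(z)$,
\begin{equation}\label{eq:smoothlower}
\pi\Delta(\mu,\nu)\ge\Bigl|\Im\int_0^gE(u)\,du\Bigr|
-\frac{2|E(g)\Im g|^2}{\Im z\,|\Im g|}.
\end{equation}
\end{lemm}
\begin{proof}
The function $\Im z\,|\Im G_\mu(z)|=\int(\Im z)^2|z-x|^{-2}d\mu(x)$ increases
with $\Im z$, so $\Omega_\eps$ contains the vertical ray above each of its
points. For $z\in\Omega_\eps$ put $g=G_\mu(z)$ and $\omega=z+E(g)$. Then
$|\omega-z|<\Im z/2$. The identity $G_\nu(\omega)=g$ holds for large $z$, hence
on $\Omega_\eps$. With $\mathcal L_\mu(z)=\int\log(z-x)\,d\mu(x)$ it follows
that
$$
\mathcal L_\nu(\omega)-\mathcal L_\mu(z)=gE(g)-\int_0^gE(u)\,du,
$$
because both sides have the same derivative in $z$ and vanish at infinity. On
the segment $[z,\omega]$ we have
$|G_\mu'|\le4\int|z-x|^{-2}d\mu=4|\Im g|/\Im z$. Taylor's formula for
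$\mathcal L_\mu$ now gives
\begin{equation}\label{eq:potential}
\Bigl|\mathcal L_\nu(\omega)-\mathcal L_\mu(\omega)+\int_0^gE(u)\,du\Bigr|
\le\frac{2|E(g)\Im g|^2}{\Im z\,|\Im g|}\le\eps .
\end{equation}
Integration by parts shows that
\begin{equation}\label{eq:poisson}
\Im\bigl(\mathcal L_\mu(\omega)-\mathcal L_\nu(\omega)\bigr)
=\int(F_\nu-F_\mu)(x)\frac{\Im\omega}{|\omega-x|^2}\,dx ,
\end{equation}
and \eqref{eq:smoothlower} follows.

Suppose that $\Delta=\Delta(\mu,\nu)>4000\eps$. Choose $x_0$ with
$|F_\nu(x_0)-F_\mu(x_0)|>3\Delta/4$. If the difference is positive, choose
$I=[x_0,x_0+2h]$ with $\mu(I)=\Delta/4$; if it is negative, choose such an
interval to the left of $x_0$. On $I$ the function $F_\nu-F_\mu$ has constant
sign and modulus at least $\Delta/2$. Let $z$ lie at height $h/20$ above the
midpoint of $I$. Then $\Im z\,|\Im G_\mu(z)|\ge\Delta/1604$, so
$z\in\Omega_\eps$ and $|\omega-z|<h/40$. The kernel in \eqref{eq:poisson} has
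total mass $\pi$, of which at most $2\arctan(1/13)<\pi/20$ lies outside $I$.
Thus \eqref{eq:poisson} exceeds $\Delta$ in modulus. By \eqref{eq:potential} it
is at most $2\eps$, a contradiction.
\end{proof}

\section{$R$-transforms and limit theorems for quadratic forms}

\subsection{The $R$-transform of a quadratic form}
Combinatorial formulas for free cumulants are known for the commutator
\cite{NS98}, for quadratic forms in even variables \cite{EL17} and for
quadratic forms with real coefficients \cite{Perales}. We need a functional
equation instead. We derive it by linearization, see \cite{BMS} for the general
method.

\begin{prop}\label{prop:R}
Let $X_1,\dots,X_n$ be bounded and free, let $A=[a_{kl}]\in M_n(\C)$ be
selfadjoint with zero diagonal and let $Q=\sum a_{kl}X_kX_l$. For vectors $s,t$
put
$$
\phi_k=\Phi_{X_k}(s_k,t_k),\quad\psi_k=\Psi_{X_k}(s_k,t_k),\quad
D=\diag(\phi_k),\quad y=Dt+\psi,\quad B=A(1-gDA)^{-1}.
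$$
The system
\begin{equation}\label{eq:system}
s_k=gB_{kk}\quad(1\le k\le n),\qquad t=g(A+A^T)y
\end{equation}
has a unique solution in formal power series in $g$ without constant term, and
$$
R_Q(g)=\Tr(DB)+y^TAy .
$$
\end{prop}
\begin{proof}
The right hand sides of \eqref{eq:system} carry a factor $g$, so the
coefficients of $s$ and $t$ are determined recursively. To identify the
solution, index $M_{n+1}(\C)$ by $0,\dots,n$ and put
$$
\sigma_k=e_{0k}+e_{k0},\quad\mathbb X=\sum_k\sigma_k\otimes X_k,\quad
\beta=\begin{bmatrix}\zeta&0\\0&A\end{bmatrix},\quad
\mathcal G=\sum_{m\ge0}(\mathrm{id}\otimes\tau)\bigl(\beta(\mathbb X\beta)^m\bigr)
=\begin{bmatrix}g&v^T\\u&H\end{bmatrix}.
$$
This is a formal power series in $\zeta$ with constant term $\diag(0,A)$, and
$g=\sum_m\tau(Q^m)\zeta^{m+1}$. We may thus use $g$ as the variable, and
$1/\zeta=1/g+R_Q(g)$.

Expand the moments in $\mathcal G$ over noncrossing partitions and sort the
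terms by the block of the first, respectively the last, element. Since mixed
cumulants vanish, we get
\begin{equation}\label{eq:dyson}
\mathcal G=\beta+\beta\mathcal R\mathcal G=\beta+\mathcal G\mathcal R\beta,
\qquad\mathcal R=\sum_k\sum_{j\ge1}K_j(X_k)\,\sigma_k(\mathcal G\sigma_k)^{j-1}.
\end{equation}
The $k$th summand of $\mathcal R$ lives on the indices $0,k$. There it equals
$\sigma_kR_{X_k}(N_k)$, where
$$
N_k=\begin{bmatrix}v_k&g\\H_{kk}&u_k\end{bmatrix}
$$
has no constant term because $a_{kk}=0$. Now \emph{define} $B=H-uv^T/g$,
$s_k=gB_{kk}$ and $t=u+v$, and form $D,\psi,y$ from these $s,t$. The matrix
$N_k$ has trace $t_k$ and determinant $-s_k$, so \eqref{eq:CH} gives
$$
\mathcal R=\begin{bmatrix}\Tr(DH)&(Du+\psi)^T\\Dv+\psi&gD\end{bmatrix}.
$$
The off-diagonal blocks of \eqref{eq:dyson} yield $u=gAy$ and $v=gA^Ty$, whence
$t=g(A+A^T)y$. The lower right block reads $H=A+A(Dv+\psi)v^T+gADH$.
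Subtracting $uv^T/g=Ayv^T$ we obtain $B=A+gADB$, that is,
$B=A(1-gDA)^{-1}$. So $s,t$ solve \eqref{eq:system}. Finally, the upper left
entry gives
$$
\frac1\zeta-\frac1g=\Tr(DH)+\frac{(Du+\psi)^Tu}{g}
=\Tr(DB)+\frac{y^Tu}g=\Tr(DB)+y^TAy.
$$
This is the asserted formula.
\end{proof}

\begin{Rem}
If $A^T=-A$, then $t=0$ and $y^TAy=0$, so only even cumulants enter. This
recovers the cancellation of odd cumulants in sums of commutators
\cite{NS98,ELcomm}.
\end{Rem}

\subsection{A General Limit Theorem}
For forms with zero diagonal, the following is a quantitative counterpart of
\cite[Theorem~3.1]{EL}. It requires neither identical distributions nor moments
beyond the second.

\begin{theo}\label{thm:general}
Let $A=[a_{kl}]\in M_n(\C)$ be selfadjoint with zero diagonal, $\Tr A^2=1$ and
$\|A\|\le\lambda<1$. Let $\mu_A$ be the law with free cumulants $\Tr A^j$ and
put $d_k=\sum_l|a_{kl}|^2$. If $X_1,\dots,X_n$ are free, centered and of
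variance one, then
$$
\Delta\Bigl(\sum_{k,l}a_{kl}X_kX_l,\ \mu_A\Bigr)\le
C(\lambda)\sum_kd_k\,\tau\bigl(X_k^2\min(1,d_kX_k^2)\bigr).
$$
\end{theo}
\begin{Rem}
The sum on the right is at most $\sum d_k^2\tau(X_k^4)$. Along a sequence of
forms it tends to zero exactly when the variables $\sqrt{d_k}X_k$ satisfy
Lindeberg's condition. The constant cannot be chosen independently of
$\lambda$, see Section~\ref{ssec:anti}.
\end{Rem}
\begin{proof}
In this proof constants may depend on $\lambda$. Write the sum on the right as
$L=\sum d_k\ell_k$. We may assume that $L$ is small and that all $d_k>0$.

The law $\mu_A$ is of the form \eqref{eq:Rmu}, with the eigenvalues $\lambda_j$
of $A$. By Section~\ref{ssec:fid}, using \eqref{eq:key} and \eqref{eq:half}
when $|g|\ge1/4$, the range of $G_{\mu_A}$ lies in the convex set
$$
U=\{g:|g|<1/(1-\lambda),\ 1-2\lambda_j\Re g>c\text{ for all }j\},\qquad
c=(1-\lambda^2)/100 .
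$$
For $g\in U$ we have $\|(1-gA)^{-1}\|\le2$. We also have
$\|(1-g(A+A^T))^{-1}\|\le1/c$, since $A+A^T$ is selfadjoint with spectrum in
$[2\min\lambda_j,2\max\lambda_j]$.

Truncate $X_k$ as in Lemma~\ref{lem:trunc} with $d=d_k$ and
$\xi=64/(1-\lambda)$. By \eqref{eq:rank} this changes the distance by $O(L)$.
We use the notation of Proposition~\ref{prop:R} for the truncated form
$\tilde Q$. On the polydisc $P=\{|s_k|<d_k\xi^2,\ |t_k|<\sqrt{d_k}\,\xi\}$ we
have
\begin{equation}\label{eq:phik}
\|D\|\le512,\qquad
|\phi_k-1|\lesssim\ell_k+\sqrt{\ell_k/d_k}\,|t_k|\lesssim\sqrt{\ell_k},\qquad
|\psi_k|\lesssim\sqrt{d_k\ell_k}.
\end{equation}
Hence $(D-1)A$ and $(D-1)A^T$ have Hilbert--Schmidt norm $O(\sqrt L)$. For
small $L$ it follows that $\|(1-gDA)^{-1}\|\le3$, and that the vector
$y=(1-gD(A+A^T))^{-1}\psi$ has Euclidean norm $O(\sqrt L)$.

Consider the map $(s,t)\mapsto\bigl((gB_{kk})_k,\ g(A+A^T)y\bigr)$. We have
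$B=A+gA(1-gDA)^{-1}DA$, and $|(AWA)_{kk}|\le d_k\|W\|$ for every matrix $W$.
Therefore
$$
|gB_{kk}|\le1536|g|^2d_k<d_k\xi^2/2,\qquad|(g(A+A^T)y)_k|\lesssim\sqrt{d_kL}.
$$
So $P$ is mapped into $\frac12P$, and Lemma~\ref{lem:fix} provides a fixed
point which is holomorphic on $U$. It satisfies $y=Dt+\psi$ and vanishes at
$g=0$, hence it is the solution of \eqref{eq:system}.

With $B_0=A(1-gA)^{-1}$ we have $R_{\mu_A}=\Tr B_0$ and $B-B_0=gB_0(D-1)B$.
Thus
$$
E=R_{\tilde Q}-R_{\mu_A}=\sum_k(\phi_k-1)(B+gBB_0)_{kk}+y^TAy .
$$
The diagonal entries occurring here are $O(d_k)$. Since
$\|t\|\lesssim\sqrt L$, \eqref{eq:phik} gives
$|E|\lesssim L+\sum\sqrt{d_k\ell_k}\,|t_k|\lesssim L$ on $U$. Now apply
Lemma~\ref{lem:smooth} with $\eps=CL$.
\end{proof}

\section{Limit Theorem for Sums of Commutators and Anticommutators}

\subsection{The rate of convergence}
We come to our main result.

\begin{theo}[Rate in the free generalized tangent law]\label{thm:main}
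There are absolute constants $c,C>0$ with the following property. Let $n\ge2$
and let $X_1,\dots,X_n$ be free copies of a centered, possibly unbounded,
random variable $X$ of variance one. Put $L_n=\tau(X^2\min(1,X^2/n))$. Then for
all real $a,b$ with $a^2+b^2=1$ the form \eqref{eq:Qn} satisfies
$$
cL_n\le\Delta(Q_n,\mu_{a,b})\le C\Lambda(b,L_n),\qquad
\Lambda(b,L)=\frac L{(b^2+L)^{2/3}}+\frac L{b^2+L^{1/4}} .
$$
In particular, $\Delta(Q_n,\mu_{a,b})\le2C\min(L_n/b^2,L_n^{1/3})$.
\end{theo}

\begin{cor}
Fix $b\ne0$ and write $\Delta_n=\Delta(Q_n,\mu_{a,b})$.
\begin{enumerate}
\item $\Delta_n=O(1/n)$ if and only if $\tau(X^4)<\infty$, and $\Delta_n$ is
never $o(1/n)$.
\item For $0<\delta<1$, $\Delta_n=O(n^{-\delta})$ if and only if
$\tau(X^2\one_{\{X^2>x\}})=O(x^{-\delta})$ as $x\to\infty$.
\item If the law of $X$ depends on $n$, then $\Delta_n\to0$ if and only if
$\tau(X^2\one_{\{X^2>nx\}})\to0$ for every $x>0$.
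\end{enumerate}
\end{cor}
\begin{proof}
The sequence $nL_n$ increases to $\tau(X^4)$, and
$L_n=\int_0^1\tau(X^2\one_{\{X^2>nx\}})\,dx$.
\end{proof}

Both halves of the theorem use the following reduction of
Proposition~\ref{prop:R}.

\begin{lemm}\label{lem:scalar}
Let $X_1,\dots,X_n$ be free copies of any bounded random variable $X$. Put
$S=n^{-1/2}\sum X_k$ and $a_n=a(1-1/n)$. Then
\begin{equation}\label{eq:RQn}
R_{Q_n}(g)=\phi\,r_n(g\phi)+a_ny^2,
\end{equation}
where $\phi=\Phi_S(s,t)$, $y=\phi t+\Psi_S(s,t)$, and $s,t$ are the unique
power series with
\begin{equation}\label{eq:scalar}
s=g\,r_n(g\phi),\qquad t=2a_ngy .
\end{equation}
\end{lemm}
\begin{proof}
The matrix $A_n$ commutes with the unitary which sends $e_k$ to $e_{k+1}$ for
$k<n$ and $e_n$ to $w^2e_1$. Hence every power of $A_n$ has constant diagonal.
All row sums of $A_n+A_n^T$ equal $2a_n$. Since $K_j(S)=n^{1-j/2}K_j(X)$, we
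have
\begin{equation}\label{eq:scaling}
\Phi_S(s,t)=\Phi_X(s/n,t/\sqrt n),\qquad
\Psi_S(s,t)=\sqrt n\,\Psi_X(s/n,t/\sqrt n).
\end{equation}
It follows that $s_k=s/n$, $t_k=t/\sqrt n$ solve \eqref{eq:system}, with
$\phi_k=\phi$ and $y_k=y/\sqrt n$.
\end{proof}

\subsection{Proof of the upper bound}\label{ssec:upper}
Write $\mu=\mu_{a,b}$, $L=L_n$ and
$$
M=(b^2+L)^{-1/3},\qquad\gamma=b^2+L^{1/4},\qquad\Lambda=LM^2+L/\gamma,\qquad
\eta=\eta(g)=|1-2ag| .
$$
Since $\Lambda\ge L/2$, we may assume that $L$ is smaller than a suitable
absolute constant. We have $M\ge1/2$, $LM^3\le1$ and $b^2M^3\le1$. Moreover
$L\ge3/(4n)$, because $x^2\min(n,x^2)\ge x^2-1/4$.

\emph{Step 1. The domain.}
Let $z\in\Omega_\Lambda$ and $g=G_\mu(z)$, so that $1-\Sigma(g)\ge\Lambda$ by
\eqref{eq:Imz}. For $j=0$ the left side of \eqref{eq:key} is at most
$2/|1-\lambda_0g|\le\pi/|g|$. Hence
$$
\Lambda\le\pi/|g|,\qquad\min(1,\theta^2|g|^2)\le4\pi/|g| .
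$$
Using the first inequality if $b^2\le L$ and the second otherwise, we get
$|g|\lesssim M$.

Next, $\Re(1-2ag)\ge1-a/\lambda_0\gtrsim b^2$ by \eqref{eq:lambda0}. If
$\eta\le1/2$, then $\Re g>0$ and $|\Im g|/|g|\le2\eta$, while \eqref{eq:key}
gives $1-\Sigma(g)\le4(1-2\lambda_0\Re g)\le4\eta$. So $\Lambda\le16\eta^3$ by
\eqref{eq:Imz}. When $b^2\le L^{1/4}$ we have $\Lambda\ge L^{3/4}/2$ and
therefore $\eta\gtrsim L^{1/4}$. In all cases $\eta\gtrsim\gamma$.

The real and imaginary parts of $1-2ag$ are nonnegative. Thus for suitable
absolute constants the convex open set
$$
U=\{g:|g|<C_0M,\ \lambda_j\Re g<1/2\text{ for all }j,\
\Re(1-2ag)+\Im(1-2ag)>c_0\gamma\}
$$
contains $0$ and $G_\mu(\Omega_\Lambda)$. On $U$ we have
\begin{equation}\label{eq:eta}
\eta\gtrsim\gamma,\qquad|g|\lesssim1+\eta,\qquad|\Im g|\lesssim\eta .
\end{equation}
The last two bounds are clear for $a\ge1/2$. For $a<1/2$ they hold because
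$M\asymp\gamma\asymp1$.

\emph{Step 2. The function $r_n$.}
Let $g\in U$ and $|\epsilon|\le1/2$. By \eqref{eq:half},
$|1-\lambda_jg(1+\epsilon)|\ge\frac12\max(\frac12,|\lambda_jg|)$. Treating the
term $j=0$ of \eqref{eq:Rmu} separately, we obtain
$|r(g(1+\epsilon))|\le3+6\theta^2|g|\lesssim1$. Cauchy's estimate gives
$r(g(1+\epsilon))=r(g)+O(|\epsilon|)$ for $|\epsilon|\le1/4$.

Let $|\phi-1|\le1/8$ and $u=g\phi$. Then $|u|/n\lesssim LM\le L^{2/3}$, so in
\eqref{eq:rn} we have $N(u)=1+O(LM)$ and $u^*=u(1+O(LM))$. Consequently
\begin{equation}\label{eq:rnest}
|r_n(g\phi)|\lesssim1,\qquad r_n(g\phi)=r(g)+O(|\phi-1|+LM).
\end{equation}

\emph{Step 3. Truncation.}
Choose $\xi=C_1\sqrt M\ge1$ so that $|g\,r_n(g\phi)|<\xi^2$ for all $g,\phi$ as
in Step~2. Truncate $X$ as in Lemma~\ref{lem:trunc} with $d=1/n$. Let
$\tilde Q_n$ and $S$ be the form and the normalized sum built from the
truncated variables. By \eqref{eq:rank},
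\begin{equation}\label{eq:truncerr}
\Delta(Q_n,\tilde Q_n)\lesssim LM^2 .
\end{equation}
By \eqref{eq:scaling} and $LM^{3/2}\le\sqrt L$, for $|s|\le\xi^2$ and
$|t|\le\xi$ we have
\begin{equation}\label{eq:PhiS}
|\Phi_S-1|\lesssim LM+\sqrt L\,|t|,\qquad|\Psi_S|\lesssim\sqrt L\,(1+|s|).
\end{equation}

\emph{Step 4. Solution of the system.}
For $g\in U$ and $(\phi,t)$ in the bidisc
$P=\{|\phi-1|<L^{3/10},\ |t|<\xi\}$ put
$$
s=g\,r_n(g\phi),\qquad y=\frac{\Psi_S(s,t)}{1-2a_ng\phi},\qquad
T(g,\phi,t)=\bigl(\Phi_S(s,t),\,2a_ngy\bigr).
$$
By \eqref{eq:eta} and $\gamma\ge L^{1/4}$,
\begin{equation}\label{eq:denominator}
|(1-2a_ng\phi)-(1-2ag)|\lesssim L^{3/10}(1+\eta)\lesssim L^{1/20}\eta .
\end{equation}
So $T$ is holomorphic. As $|s|\lesssim|g|$, \eqref{eq:eta} and \eqref{eq:PhiS}
give
$$
|y|\lesssim\sqrt L\,(1+1/\eta),\qquad
|gy|\lesssim\sqrt L\,(M+1/\eta)\lesssim L^{1/6},\qquad
|\Phi_S-1|\lesssim\sqrt{LM}\le L^{1/3}.
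$$
For small $L$, therefore, $T$ takes values in $\frac12P$. The fixed point from
Lemma~\ref{lem:fix} solves \eqref{eq:scalar}, so \eqref{eq:RQn} continues
$R_{\tilde Q_n}$ to $U$. Inserting $t=2a_ngy$ into \eqref{eq:PhiS} we get
$|\phi-1|\lesssim L(M+1/\eta)$. By \eqref{eq:rnest} the function
$E=R_{\tilde Q_n}-r$ satisfies
\begin{equation}\label{eq:E}
E(g)=a_ny^2+O\bigl(L(M+1/\eta)\bigr),\qquad|E(g)|\lesssim L(M+\eta^{-2}).
\end{equation}

\emph{Step 5. Smoothing.}
From \eqref{eq:E} and \eqref{eq:eta} we get $|E(g)\Im g|\lesssim\Lambda$ on
$U$. We also have
\begin{equation}\label{eq:intgamma}
\int_{[0,g]}\eta(u)^{-2}|du|\lesssim1/\gamma .
\end{equation}
This is trivial for $a<1/2$. For $a\ge1/2$ it holds because
$\eta\gtrsim\gamma$, and the part of the segment on which $\eta\le x$ has
length at most $2x$. Hence $|\int_0^gE|\lesssim\Lambda$.
Lemma~\ref{lem:smooth} applies with $\eps=C_2\Lambda$ for some $C_2\ge1$ and
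gives $\Delta(\tilde Q_n,\mu)\lesssim\Lambda$. Together with
\eqref{eq:truncerr} this proves the upper bound.\qed

\subsection{Proof of the lower bound}
Write $\mu=\mu_{a,b}$, $\Delta=\Delta(Q_n,\mu)$, $A_n=[a_{kl}]$ and
$$
\tilde X=X\one_{\{|X|\le32\sqrt n\}},\qquad\delta=\tau(X^2-\tilde X^2).
$$
Since $L_n\le\delta+\tau(\tilde X^4)/n$, it suffices to bound these two terms
by multiples of $\Delta$.

\emph{Step 1. The second moment.}
For free $W,Z\in L^2$ we have $\|WZ\|_2=\|W\|_2\|Z\|_2$. By freeness the
products $X_kX_l$, $k\ne l$, are orthonormal, so $\tau(Q_n^2)=1-1/n$. The
function $\min(x^2,16)$ has total variation $32$ and its integral against $\mu$
is $1$. Hence
\begin{equation}\label{eq:excess}
\frac1n+\tau\bigl((Q_n^2-16)_+\bigr)=1-\tau\bigl(\min(Q_n^2,16)\bigr)\le32\Delta .
\end{equation}
In particular $Q_n=Q'+Q''$, where $Q'=\max(-4,\min(4,Q_n))$ has norm at most
$4$ and $\|Q''\|_2^2\le32\Delta$.

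\emph{Step 2. The tail.}
Let $W_k=X_k-\tilde X_k+\tau(\tilde X)$, which is centered, and put
$$
Z_k=\sum_la_{kl}X_l,\qquad\Theta=\sum_kW_kZ_k .
$$
The same orthogonality gives $\tau(\Theta^*Q_n)=(1-1/n)\delta$ and
$\|\Theta\|_2^2\le\delta$. Since $W_k$ and $Z_k$ are free,
$$
\|W_kZ_k\|_1\le\bigl\||W_k|^{1/2}\bigr\|_2\,\bigl\||W_k|^{1/2}Z_k\bigr\|_2
=\|W_k\|_1\|Z_k\|_2\le\frac{2\delta}{32\sqrt n}\cdot\frac1{\sqrt n}.
$$
Thus $\|\Theta\|_1\le\delta/16$, and
$$
\delta/2\le\tau(\Theta^*Q_n)\le4\|\Theta\|_1+\|\Theta\|_2\|Q''\|_2
\le\delta/4+\sqrt{32\Delta\delta}.
$$
We conclude that $\delta\le512\Delta$. By \eqref{eq:rank} the form $\tilde Q_n$
in the truncated variables satisfies $\Delta(\tilde Q_n,\mu)\lesssim\Delta$.

\emph{Step 3. The fourth moment.}
We apply Lemma~\ref{lem:scalar} to $\tilde X$. By \eqref{eq:cumbound} the
cumulants $k_j=K_j(S)$ satisfy $|k_j|\le512^j$, and $|k_1|\le\delta$. So
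$\Phi_S$ and $\Psi_S$ are uniformly bounded on a fixed bidisc around the
origin. Also $|r_n(u)|\le1$ for $|u|\le1/2$, since $\Tr A_n=0$ and
$\Tr A_n^2\le1$. Hence Lemma~\ref{lem:fix} applies to the right hand sides of
\eqref{eq:scalar} for $g$ in a fixed disc, on which $R_{\tilde Q_n}$ is
therefore uniformly bounded. It follows that $|K_j(\tilde Q_n)|\le C^j$ and so
$\|\tilde Q_n\|\lesssim1$. The laws of $\tilde Q_n$ and $\mu$ thus live on a
fixed interval, and
\begin{equation}\label{eq:K4}
|K_4(\tilde Q_n)-K_4(\mu)|\lesssim\Delta(\tilde Q_n,\mu)\lesssim\Delta .
\end{equation}

Put $c_j=\Tr A_n^j$. By Lemma~\ref{lem:scalar}, $K_4(\tilde Q_n)$ is a
universal polynomial in $a_n$, the $c_j$ and the $k_j$. If we set $k_1=0$, then
$s=c_2k_2g^2+O(g^3)$, $y=O(g^2)$, $t=O(g^3)$ and
$\phi=k_2+c_2k_2k_4g^2+O(g^3)$. Reading off the coefficient of $g^3$ in
\eqref{eq:RQn}, we obtain in general
$$
K_4(\tilde Q_n)=c_4k_2^4+2c_2^2k_2^2k_4+O(|k_1|).
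$$
Here $c_2=1-1/n$, and $c_4=K_4(\mu)+O(1/n)$ by \eqref{eq:rn}. Moreover
$k_2=1+O(\delta)$, and $k_4=\tau(\tilde X^4)/n+O(1/n)$ because
$|\tau(\tilde X)\tau(\tilde X^3)|\le1$. Therefore
$$
K_4(\tilde Q_n)-K_4(\mu)=2\tau(\tilde X^4)/n+O(\delta+1/n).
$$
By \eqref{eq:K4}, \eqref{eq:excess} and Step~2 we get
$\tau(\tilde X^4)/n\lesssim\Delta$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Sharpness of the bound and necessity of the hypotheses}

\subsection{The two edges of the spectrum}
A single bounded distribution attains the upper bound over the whole range of
the parameters.

\begin{prop}\label{prop:sharp}
Let $X$ be bounded, centered and of variance one. Assume that $\tau(X^3)\ne0$
and that the law of $X$ is not concentrated on two points. Then
$$
\Delta(Q_n,\mu_{a,b})\asymp\Lambda(b,1/n)
$$
for all $n\ge2$ and all $(a,b)$ on the unit circle, with constants depending
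only on the law of $X$.
\end{prop}
\begin{proof}
We keep the notation of Section~\ref{ssec:upper} and let constants depend on
$X$. We have $L\asymp1/n$, so only the lower bound needs proof. Suppose that
$\Delta/\Lambda\to0$ along a sequence of parameters. Since
$\Delta\gtrsim L$, this forces $n\to\infty$ and $b\to0$, hence $M\to\infty$ and
$\gamma\to0$. Eventually the truncation has no effect. With
$k_j=n^{1-j/2}K_j(X)$ we have, for $|s|\le\xi^2$ and $|t|\le\xi$,
\begin{equation}\label{eq:expansion}
\Phi_S=1+k_3t+k_4(s+t^2)+o(M/n),\qquad\Psi_S=k_3s\,(1+o(1)).
\end{equation}
We apply \eqref{eq:smoothlower} with $\eps=C_2\Lambda$. Passing to a
subsequence, we distinguish two cases.

\emph{Case 1: $M^2\gamma\ge1$.}
Then $\Lambda\asymp M^2/n\lesssim1/M$. Let $g=-\kappa M(1+i)$ with a small
fixed $\kappa>0$. Since $\theta M\to0$ and $\theta^2M^3\lesssim1$,
$$
1-\Sigma(g)=\frac{1+o(1)}{\kappa M}-O(\kappa^2/M)\ge\frac1{2\kappa M}.
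$$
So $g=G_\mu(z)$ with $\Im z\,|\Im g|\ge1/(4\kappa M)$. For small $\kappa$ we
have $z\in\Omega_\eps$, and hence $g\in U$.

We evaluate the solution of \eqref{eq:scalar} at $u=xg$ for fixed $0<x\le1$.
There $\eta\ge1$ and $\phi-1=O(M/n)$. By \eqref{eq:Rmu},
$r(u(1+\epsilon))\to-1$ uniformly for $|\epsilon|\le1/2$. Cauchy's estimate and
\eqref{eq:rn} then give $r_n(u\phi)=r(u)+u/n+o(M/n)$. From
\eqref{eq:expansion} we obtain successively
$$
s\sim-u,\qquad y\sim k_3/2,\qquad t\sim k_3u,\qquad
\phi-1=(k_3^2-k_4)u+o(M/n).
$$
By \eqref{eq:RQn}, $E(u)=vu/n+o(M/n)$, where
$$
v=1+K_4(X)-K_3(X)^2=\|X^2-\tau(X^3)X-1\|_2^2>0 .
$$
Since $|E|\lesssim M/n$ on $[0,g]$, dominated convergence gives
$\Im\int_0^gE=(v+o(1))\kappa^2M^2/n$. The last term of \eqref{eq:smoothlower}
is $O(\kappa^5M^5/n^2)=O(\kappa^5M^2/n)$. For small $\kappa$ we get
$\Delta\gtrsim\Lambda$, a contradiction.

\emph{Case 2: $M^2\gamma<1$.}
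Then $\Lambda\asymp1/(n\gamma)\lesssim\gamma^3$. Define $g\in\C^-$ by
$1-2ag=\kappa\gamma(1+i)$ with a large fixed $\kappa$. Then $g\to1/2$, and
\eqref{eq:lambda0} gives
$$
1-\Sigma(g)=(4+o(1))\kappa\gamma-O(b^2)\ge\kappa\gamma .
$$
So $g=G_\mu(z)$ with $\Im z\,|\Im g|\gtrsim(\kappa\gamma)^3$, and
$z\in\Omega_\eps$ for large $\kappa$. Uniformly for $u\in[0,g]$ we have
$s=u^2/(1-u)+o(1)=1/2+O(\eta)+o(1)$. By \eqref{eq:denominator}, \eqref{eq:E}
and \eqref{eq:expansion},
$$
E(u)=\frac{k_3^2(1+o(1))}{4(1-2au)^2}+O\Bigl(\frac{M+1/\eta}n\Bigr).
$$
The integral of the last term is $O((M+\log(1/\gamma))/n)=o(1/(n\gamma))$.
Using \eqref{eq:intgamma} we find
$$
\int_0^gE(u)\,du=\frac{\tau(X^3)^2+o(1)}{8(1+i)\kappa\,n\gamma}.
$$
Eventually $|E(g)\Im g|\lesssim1/(\kappa n\gamma)$, so the last term of
\eqref{eq:smoothlower} is
$O(n^{-2}(\kappa\gamma)^{-5})=O(\kappa^{-5}/(n\gamma))$. For large $\kappa$ we
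get $\Delta\gtrsim\Lambda$, again a contradiction.
\end{proof}

\subsection{The domain of normal attraction}
Finally we drop all assumptions on $X$.

\begin{theo}\label{thm:iff}
Let $X_1,X_2,\dots$ be free copies of an arbitrary random variable $X$ and let
$a^2+b^2=1$. The laws of $Q_n$ are tight if and only if $\tau(X^2)<\infty$ and
$a\tau(X)=0$. They converge weakly to $\mu_{a,b}$ if and only if, in addition,
$X$ has variance one.
\end{theo}
\begin{proof}
Suppose first that $\tau(X^2)<\infty$. Let $m=\tau(X)$ and let $Q_n^0$ be the
form in the variables $X_k-m$. Then
$$
Q_n=Q_n^0+2a_nm\sum_k(X_k-m)+(n-1)am^2 .
$$
The first two terms have $L^2$-norm $O(\sqrt n)$, so tightness fails if
$am\neq0$. If $am=0$, then $Q_n=Q_n^0$, and by Theorem~\ref{thm:main} its law
converges to the dilation of $\mu_{a,b}$ by the variance of $X$.

It remains to show that tightness is impossible when $\tau(X^2)=\infty$.
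Suppose the contrary. Tightness means boundedness in measure, which is
preserved under finite sums. For a set of indices $I$ let
$S_I=\sum_{k\in I}X_k$, and let $P_I$ be the sum of $wX_kX_l+\bar wX_lX_k$ over
all $k<l$ in $I$. If $I$ precedes $J$, then
$$
wS_IS_J+\bar wS_JS_I=P_{I\cup J}-P_I-P_J ,
$$
and $P_I/|I|$ has the law of $Q_{|I|}$. Take four consecutive intervals
$I_1,\dots,I_4$ of length $n$ and put
$$
V_n=(S_{I_1}-S_{I_2})/\sqrt n,\qquad W_n=(S_{I_3}-S_{I_4})/\sqrt n .
$$
It follows that $wV_nW_n+\bar wW_nV_n$ is bounded in measure.

The variables $V_n,W_n$ are free and have the same symmetric law. The product
of two bounded free even variables is $R$-diagonal \cite[Lecture~15]{NS}, so
its $*$-distribution does not change under multiplication by $i$. By truncation
and \eqref{eq:rank}, $iwV_nW_n-i\bar wW_nV_n$ has the same law as
$wV_nW_n+\bar wW_nV_n$. Hence $V_nW_n$ is bounded in measure.

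Let $\nu$ be the law of $X$. The Nevanlinna representation gives
$$
\Im(1/G_\nu(\omega)-\omega)=\Im\omega\int|\omega-x|^{-2}d\sigma(x),
$$
and the measure $\sigma$ is infinite because $\nu$ has no second moment
\cite[Proposition~2.2]{Maassen}. The subordination theorem \cite{BB} states
that $G_{\nu_1\boxplus\nu_2}(z)=G_{\nu_1}(\omega)$ with $\Im\omega\ge\Im z$,
and that for $\nu_1=\nu$ and $\nu_2=\nu^{\boxplus(n-1)}$ one has
$\omega-z=(n-1)(1/G_\nu(\omega)-\omega)$. Applying it twice, we find $\omega_n$
with
$$
G_{V_n}(i)=\sqrt n\,G_\nu(\omega_n),\qquad\Im\omega_n\ge\sqrt n,\qquad
(n-1)\int\frac{d\sigma(x)}{|\omega_n-x|^2}\le1 .
$$
The last inequality gives $(|\omega_n|+h)^2\ge(n-1)\sigma([-h,h])$ for every
$h>0$, so $|\omega_n|/\sqrt n\to\infty$. By dominated convergence
$G_{V_n}(i)\to0$. Thus $(i-V_n)^{-1}$ and $(i-W_n)^{-1}$ tend to zero in $L^2$.
In the identity
$$
(i-V_n)^{-1}V_nW_n(i-W_n)^{-1}
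=\bigl(1-i(i-V_n)^{-1}\bigr)\bigl(1-i(i-W_n)^{-1}\bigr)
$$
the left side then tends to $0$ in measure and the right side to $1$, a
contradiction.
\end{proof}

\section{Concluding Remarks}

\subsection{Sums of anticommutators}\label{ssec:anti}
For $b=0$ and bounded $X$, Theorem~\ref{thm:main} places the distance between
the orders $1/n$ and $n^{-1/3}$. Both orders occur. The second is attained in
Proposition~\ref{prop:sharp}. For the first, let $X=\pm1$ with equal
probabilities and $a=1$. Then $Q_n=S^2-1$, where $S$ has the Kesten--McKay
density
$$
\frac{\sqrt{4(1-1/n)-x^2}}{2\pi(1-x^2/n)},
$$
which is within $O(1/n)$ of the semicircle density in $L^1$. So at $b=0$ the
order of the distance is not determined by the order of $L_n$.

These two forms have the same matrix, and their laws are at a distance of order
$n^{-1/3}$ from each other. After normalization, the sum in
Theorem~\ref{thm:general} is $O(1/n)$ for both. Hence the constant
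$C(\lambda)$ must blow up as $\lambda\to1$.

\subsection{The dependence on the angle}
For the distributions in Proposition~\ref{prop:sharp} and $n\ge b^{-8}$, the
distance has order $1/(nb^2)$. The factor $b^{-2}$ in Theorem~\ref{thm:main} is
therefore optimal. For an individual $X$ with infinite fourth moment, the
theorem gives the exact order in $n$ for each $b\ne0$, but we have not
determined the joint dependence on $n$ and $b$ as $b\to0$.

\end{document}
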